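\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Multiplicity-free restrictions]{Multiplicity-free restrictions for classical symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

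\begin{abstract}
Let $(\fg,\fk)$ be a complex symmetric pair with $\fg$ simple and classical. We determine all irreducible finite dimensional representations of $\fg$ whose restriction to $\fk$ is multiplicity free. Stembridge solved this problem when $\fk$ is a Levi subalgebra. We solve it for the four remaining families $(\fsl_n,\so_n)$, $(\fsl_{2n},\fsp_{2n})$, $(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$ and $(\so_{p+q},\so_p\oplus\so_q)$, in every rank and including spin representations. The proof combines Kostant's description of multiplicity spaces as joint kernels with skew Howe duality.
\end{abstract}
\keywords{Symmetric pair, branching rule, multiplicity-free representation, Kostant's branching law, skew Howe duality}
\subjclass[2020]{17B10, 22E46, 20G05, 05E10}
\maketitle

\section*{Introduction}

\subsection*{Multiplicity-free restrictions}
In this paper we classify the irreducible representations of a classical Lie algebra that decompose without multiplicities under a symmetric subalgebra. Let $(\fg,\fk)$ be a complex symmetric pair and $V(\lambda)$ the irreducible finite dimensional $\fg$-module of highest weight $\lambda$. We call $\lambda$ \emph{multiplicity free} if no irreducible $\fk$-module occurs more than once in $V(\lambda)$.

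For $(\so_N,\so_{N-1})$ every weight has this property. Stembridge \cite{Ste01,Ste03} found all multiplicity-free tensor products and all multiplicity-free restrictions to Levi subalgebras. This settles the diagonal pairs and the Hermitian pairs. For the other pairs the main general result concerns whole rays of weights. Let $K\subseteq G$ be connected groups with Lie algebras $\fk\subseteq\fg$, with $G$ simply connected, and let $P_\lambda$ be the stabilizer of the highest weight line of $V(\lambda)$.

\begin{thmalph}[\cite{VK78}]\label{A}
All the weights $k\lambda$, $k\ge0$, are multiplicity free if and only if a Borel subgroup of $K$ has an open orbit on $G/P_\lambda$.
\end{thmalph}

He, Nishiyama, Ochiai and Oshima \cite{HNOO} listed these flag varieties for all symmetric pairs. Many multiplicity-free weights do not lie on such rays, and our aim is to find all of them.

\subsection*{Classical symmetric pairs}
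Let $\fg$ be simple and classical. Apart from the Hermitian pairs and $(\so_N,\so_{N-1})$, every symmetric pair is isomorphic to one of the following:
\[
\begin{array}{lll}
\text{AI}&(\fsl_n,\so_n),&n\ge3,\\
\text{AII}&(\fsl_{2n},\fsp_{2n}),&n\ge2,\\
\text{CII}&(\fsp_{2n},\fsp_{2p}\oplus\fsp_{2q}),&1\le p\le q,\ n=p+q,\\
\text{BDI}&(\so_N,\so_p\oplus\so_q),&3\le p\le q,\ N=p+q,\ n=\lfloor N/2\rfloor.
\end{array}
\]
Highest weights are written in the standard coordinates. In all types we put $\omega_i=(1,\dots,1,0,\dots,0)$ with $i$ ones. In type BDI we also put $\sigma=(\frac12,\dots,\frac12)$, so that $\omega_n=2\sigma$. For even $N$, changing the sign of $\lambda_n$ amounts to twisting by an automorphism that preserves $\fk$. We therefore assume $\lambda_n\ge0$.

\subsection*{Main theorems}
In the following lists $k$ and $l$ are arbitrary non-negative integers.

\begin{thmalph}[See Section~\ref{s:AI}]\label{B}
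In type AI the multiplicity-free weights are exactly
\begin{enumerate}[label=(\roman*)]
\item $k\omega_i$ and $k\omega_i+\omega_j$;
\item $\omega_i+\omega_j+\omega_r$ with $0<i<j<r<n$, provided that $n$ is odd or that one of $i,\ j-i,\ r-j,\ n-r$ is at least $n/2$.
\end{enumerate}
\end{thmalph}

A \emph{block} of a weight is a maximal string of equal coordinates.

\begin{thmalph}[See Section~\ref{s:AII}]\label{C}
In type AII the weight $(\lambda_1,\dots,\lambda_{2n})$ is multiplicity free if and only if it has
\begin{enumerate}[label=(\roman*)]
\item at most two blocks, or
\item three blocks, at least one of size $1$, or
\item four blocks, at least three of size $1$.
\end{enumerate}
\end{thmalph}

\begin{thmalph}[See Section~\ref{s:CII}]\label{D}
In type CII with $p=1$ the multiplicity-free weights are exactly $k\omega_i+l\omega_j$. For $p\ge2$ they are exactly
\begin{enumerate}[label=(\roman*)]
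\item $k\omega_1+l\omega_2$, $k\omega_3$, $k\omega_n$, and, if $p=2$, all $k\omega_i$;
\item $k\omega_n+\omega_1$, $k\omega_n+\omega_{n-1}$ and $k\omega_1+\omega_n$;
\item $\omega_i$, $2\omega_{n-1}$ and $3\omega_{n-1}$.
\end{enumerate}
\end{thmalph}

In type BDI let $e=p$ if $p$ is even, and $e=q$ if $p$ is odd.

\begin{thmalph}[See Section~\ref{s:BDI}]\label{E}
In type BDI the multiplicity-free weights are exactly the following, where $1\le i,j<n$:
\begin{enumerate}[label=(\roman*)]
\item $k\omega_1$, $k\omega_1+\sigma$, $k\sigma$, $\omega_i$ and $\omega_i+\sigma$;
\item $\omega_i+k\sigma$, if $N$ is even and either $i\in\{1,n-1\}$ or $p=3$;
\item $\omega_i+2\sigma$, if $p$ and $q$ are odd;
\item $2\omega_i$, if $N$ is odd or $2i\le q$;
\item $\omega_i+\omega_j$ with $i<j$, if $2j\le e$, or if $p,q$ are odd and $2(i+j)<N$;
\item $3\omega_i$, if $2i\le e$.
\end{enumerate}
\end{thmalph}

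Inspection of the lists gives an effective form of Theorem~\ref{A} for these four families: \emph{if $4\lambda$ is multiplicity free, then so are all multiples of $\lambda$.} The weight $\omega_{n-1}$ in type CII with $p\ge3$ shows that $4$ cannot be lowered.

\subsection*{Methods}
Our starting point is the method of Weiske, Yu and Zhang \cite{WYZ}. They fix a $\fk$-type and find its multiplicity in every $V(\lambda)$. For this they use Kostant's theorem \cite{Kos04} to identify the multiplicity space with a joint kernel inside the $\fk$-type, and they compute that kernel after a reduction to low rank.

In our problem $V(\lambda)$ is fixed and the $\fk$-type varies. Skew Howe duality exchanges these roles: $V(\lambda)$ becomes a fixed $\fk'$-type for a second symmetric pair $(\fg',\fk')$. Multiplicities for either pair grow when highest weights are added. Hence a multiplicity persists when columns are added to $\lambda$, and also, with some care in the orthogonal cases, when rows are added. This reduces most of the classification to twenty joint kernels in low rank. Three further families of weights require an exact calculation in $\fsl_2$ or $\fsl_4$. The strategy of adding rows and columns to minimal examples is that of Stembridge \cite{Ste01}.

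\subsection*{Further questions and related results}
A number of the weights in our lists were known to be multiplicity free. Okada \cite{Oka98} and Krattenthaler \cite{Kra98} gave branching formulas for rectangular and nearly rectangular shapes. Kobayashi \cite{Kob05} developed a general method for propagating multiplicity-freeness from the fibres of a vector bundle to its sections, and the bounds in Section~\ref{s:bounds} are algebraic instances of that principle. Avdeev and Petukhov \cite{AP20} determined the branching rules in the cases of Theorem~\ref{A}. Liebeck, Seitz and Testerman \cite{LST} classified the multiplicity-free restrictions from $\mathrm{SL}_n$ to irreducible simple subgroups of type A, which include $\mathrm{SO}_3$ and $\mathrm{SO}_6$. Our contribution is the complete list in each of the four families; we know of no earlier one.

The opposite question, which $\fk$-types occur at most once in every $V(\lambda)$, is studied for Hermitian pairs in \cite{HZZ}. We do not treat the ten non-Hermitian exceptional pairs.

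\subsection*{Organization of the paper}
Section~\ref{s:prelim} recalls Kostant's theorem and skew duality. Section~\ref{s:low} computes the joint kernels in low rank. Section~\ref{s:high} transfers them to arbitrary rank and proves the upper bounds. The main theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{a:exact} contains the three exact calculations, and Appendix~\ref{a:tables} the tables.

\section{Preliminaries}\label{s:prelim}

\subsection{Addition of weights}
We write $W(\mu)$ for irreducible $\fk$-modules, $F(\gamma)$ for irreducible $\gl_m$-modules, and $[V:W]$ for multiplicities. The notation $\lambda\succeq\lambda^\circ$ means that $\lambda-\lambda^\circ$ is dominant integral. The following lemma is standard.

\begin{lemma}\label{l:add}
If $W(\eta)$ occurs in $V(\nu)$, then
\[[V(\lambda+\nu):W(\mu+\eta)]\ge[V(\lambda):W(\mu)].\]
In particular, if $\lambda\succeq\lambda^\circ$ and $\lambda$ is multiplicity free, so is $\lambda^\circ$.
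\end{lemma}
\begin{proof}
The Cartan product makes $\bigoplus_\lambda V(\lambda)$ an integral domain on which $\fg$ acts by derivations. Multiplication by a $\fk$-highest vector of weight $\eta$ in $V(\nu)$ is injective and preserves $\fk$-highest vectors.
\end{proof}

\subsection{Kostant's joint kernels}
Let $\theta$ be the involution and $\mathfrak a\oplus\ft$ a maximally split Cartan subalgebra, with $\ft\subseteq\fk$. Choose positive roots compatible with an Iwasawa decomposition, with simple roots $\delta_j$. Let $\fm^+$ be the positive part of the centralizer $\fm$ of $\mathfrak a$ in $\fk$. If $\delta_j$ is not imaginary, put $Z_j=X_{-\delta_j}+\theta X_{-\delta_j}$. For real $\delta_j$ we normalize the two summands to belong to a standard $\fsl_2$-triple. With $l_j=\lambda(\delta_j^\vee)$ let
\[
q_j(t)=\begin{cases}(t-l_j)(t-l_j+2)\cdots(t+l_j)&\text{if $\delta_j$ is real},\\
t^{l_j+1}&\text{if $\delta_j$ is complex}.\end{cases}
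\]

\begin{theorem}[{\cite[Theorem 0.5]{Kos04}}]\label{t:K}
The multiplicity $[V(\lambda):W(\mu)]$ is the dimension of the space of vectors in $W(\mu)$ that have $\ft$-weight $\lambda|_\ft$ and are annihilated by $\fm^+$ and all $q_j(Z_j)$.
\end{theorem}

For diagonal pairs this is the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Writing $c(\alpha,\beta;\gamma)=[V(\alpha)\otimes V(\beta):V(\gamma)]$, it reads
\begin{equation}\label{e:PRV}
c(\alpha,\beta;\gamma)=\dim\{v\in V(\alpha)_{\gamma-\beta}\mid X_{\delta_j}^{\beta(\delta_j^\vee)+1}v=0\text{ for all }j\}.
\end{equation}
Since $c(\alpha,\beta;\gamma)=c(\gamma,\beta^*;\alpha)$, where $\beta^*$ is the dual highest weight, we obtain
\begin{equation}\label{e:wmf}
c(\alpha,\beta;\gamma)\le1\quad\text{if all weights of $V(\gamma)$ have multiplicity one}.
\end{equation}

\subsection{Spherical flag varieties}
We use the following part of the classification in \cite[Section 5]{HNOO}, combined with Theorem~\ref{A}.

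\begin{theorem}\label{t:sph}
The following weights are multiplicity free:
\begin{enumerate}[label=(\roman*)]
\item in type AII, those listed in Theorem~\ref{C};
\item in type CII, $k\omega_i+l\omega_j$ for $p=1$, and those in Theorem~\ref{D}(i) for $p\ge2$;
\item in type BDI, $k\omega_1$ and $k\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Skew duality}
For a weight $\alpha$ of an even orthogonal algebra, let $\bar\alpha$ be obtained by changing the sign of the last coordinate. In the odd case put $\bar\alpha=\alpha$. Let $\widetilde V(\alpha)=V(\alpha)\oplus V(\bar\alpha)$ if $\bar\alpha\ne\alpha$, and $\widetilde V(\alpha)=V(\alpha)$ otherwise. In the even case
\begin{equation}\label{e:coset}
\alpha-\bar\alpha\text{ lies in the root lattice only if $\alpha$ has integer coordinates}.
\end{equation}

Let $\mathcal P(N,m)$ be the set of sequences $m/2\ge\lambda_1\ge\dots\ge\lambda_{\lfloor N/2\rfloor}\ge0$ with entries in $m/2+\ZZ$. The formula
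\[\lambda^\dagger_t=N/2-\#\{i\mid\lambda_i\ge m/2-t+1\},\qquad1\le t\le\lfloor m/2\rfloor,\]
defines a bijection $\mathcal P(N,m)\to\mathcal P(m,N)$. For a highest weight $\lambda$ of $\fsp_{2n}$ with $\lambda_1\le m$ we similarly define a highest weight of $\fsp_{2m}$ by
\[\lambda^\dagger_t=n-\#\{i\mid\lambda_i\ge m-t+1\},\qquad1\le t\le m.\]
Let $\lambda'$ be the transpose of a partition $\lambda$. Let $S_{N,m}$ be the spin module of $\so(\CC^N\otimes\CC^m)$, of dimension $2^{\lfloor Nm/2\rfloor}$.

\begin{theorem}[\cite{Has89,How95}]\label{t:skew}
Under $\gl_n\oplus\gl_m$, $\fsp_{2n}\oplus\fsp_{2m}$ and $\so_N\oplus\so_m$ respectively,
\begin{align*}
\textstyle\bigwedge(\CC^n\otimes\CC^m)&=\textstyle\bigoplus_\lambda F(\lambda)\boxtimes F(\lambda'),\\
\textstyle\bigwedge(\CC^{2n}\otimes\CC^m)&=\textstyle\bigoplus_\lambda V(\lambda)\boxtimes V(\lambda^\dagger),\\
S_{N,m}&=\textstyle\bigoplus_{\lambda\in\mathcal P(N,m)}\widetilde V(\lambda)\boxtimes\widetilde V(\lambda^\dagger).
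\end{align*}
The first two sums run over the partitions with at most $n$ rows and $m$ columns.
\end{theorem}

We have $S_{n,2m}=\bigwedge(\CC^n\otimes\CC^m)$, where $\gl_m\subseteq\so_{2m}$ acts with a twist by $\det^{-n/2}$. In the symplectic case the twist is $\det^{-n}$. Moreover $S_{p+q,m}$ consists of $\epsilon$ copies of $S_{p,m}\otimes S_{q,m}$, where $\epsilon=2$ if $p,q,m$ are all odd and $\epsilon=1$ otherwise. Comparing decompositions gives the usual reciprocity laws:
\begin{align}
\text{AI:}&&[V(\lambda):W(\mu)]&=[\widetilde V(\mu^\dagger):F(\lambda'-n/2)],\label{e:AI}\\
\text{AII:}&&[V(\lambda):W(\mu)]&=[V(\mu^\dagger):F(\lambda'-n)],\label{e:AII}\\
\text{CII:}&&[V(\lambda):W(\mu)\boxtimes W(\nu)]&=c(\mu^\dagger,\nu^\dagger;\lambda^\dagger),\label{e:CII}\\
\text{BDI:}&&[\widetilde V(\lambda):W(\mu)\boxtimes W(\nu)]&=\epsilon\sum_{\alpha,\beta}c(\alpha,\beta;\lambda^\dagger).\label{e:BDI}
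\end{align}
Scalars are subtracted from each coordinate. The last sum runs over the distinct pairs with $\alpha\in\{\mu^\dagger,\overline{\mu^\dagger}\}$ and $\beta\in\{\nu^\dagger,\overline{\nu^\dagger}\}$. The left sides are unchanged if $\mu$ or $\nu$ is replaced by its bar, and all $\fk$-types that occur are then accounted for. One may take any $m\ge\lambda_1$ in the first three formulas. In the last we always take $m=2\lambda_1$.

Let $\mathcal A_r$ be the set of highest weights $\alpha$ of the dual algebra with $\alpha_1\le r$ in the symplectic case, and with $\alpha_1\le r/2$ and coordinates in $r/2+\ZZ$ in the orthogonal case. The weights $\mu^\dagger,\nu^\dagger$ and their bars run over $\mathcal A_n$ in types AI and AII, and over $\mathcal A_p\times\mathcal A_q$ in types CII and BDI.

Finally, if $p$ and $q$ are odd, then $\operatorname{diag}(-1_p,1_q)$ has determinant $-1$ and centralizes $\fk$. Hence
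\begin{equation}\label{e:odd}
V(\lambda)|_\fk\cong V(\bar\lambda)|_\fk\qquad(p,q\text{ odd}).
\end{equation}

\section{Explicit joint kernels in low rank}\label{s:low}

\subsection{The cases $\fsl_3$ and $\fsl_4$}

\begin{lemma}\label{l:AI}
For $(\fsl_3,\so_3)$ the weight $(4,2,0)$ is not multiplicity free. For $(\fsl_4,\so_4)$ and $k\ge2$,
\[[V(k+2,k+1,1,0):W(k+1,k-1)]\ge2.\]
\end{lemma}
\begin{proof}
We follow \cite[Section 5.2 and Appendix A]{WYZ}. Let
\[h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad h'=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\exp(\pi\sqrt{-1}\,h'/2).\]
For $\fsl_3$ we have $Z_1=h/2$ and $Z_2=h'/2$. On $S^4\CC^2$, the kernel of $q_1(Z_1)$ is spanned by $z_1^4,z_1^2z_2^2,z_2^4$, and that of $q_2(Z_2)$ is the fixed space of $B$. The joint kernel is spanned by $z_1^4+z_2^4$ and $z_1^2z_2^2$.

For $\fsl_4$ write $\so_4=\fsl_2\oplus\fsl_2$. Up to signs,
\[Z_1=\tfrac12(h_1+h_2),\qquad Z_2=\tfrac12(h_1'+h_2'),\qquad Z_3=\tfrac12(h_1-h_2).\]
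Let $k=2$ and consider $W(3,1)=S^4\CC^2\boxtimes S^2\CC^2$. The joint kernel of $q_1(Z_1)$ and $q_3(Z_3)$ is the sum of the four lines of weights $(\pm2,0)$ and $(0,\pm2)$. The eigenvalues of $Z_2$ are integers in $[-3,3]$, so $\ker q_2(Z_2)$ is the fixed space of the involution $B\otimes B$. This involution exchanges opposite weights, so the multiplicity is $2$. For $k>2$ apply Lemma~\ref{l:add} to $W(1,1)\subseteq V(\omega_2)$.
\end{proof}

\subsection{The case $\fsl_6$}

\begin{lemma}\label{l:AII}
For $(\fsl_6,\fsp_6)$ none of the weights $\lambda$ in Table~\ref{t:AII} is multiplicity free.
\end{lemma}
\begin{proof}
Here $\ft$ is a Cartan subalgebra of $\fsp_6$ and $\lambda|_\ft=(\lambda_1-\lambda_2,\lambda_3-\lambda_4,\lambda_5-\lambda_6)$. The algebra $\fm^+$ is spanned by the positive long root vectors. The elements $Z_2$ and $Z_4$ are root vectors for $(1,1,0)$ and $(0,1,1)$. Their exponents in Theorem~\ref{t:K} are $\lambda_2-\lambda_3+1$ and $\lambda_4-\lambda_5+1$.

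In the first two rows of the table, each of these five operators maps $W(\mu)_{\lambda|_\ft}$ to a weight that does not occur in $W(\mu)$. In the third row the only target that occurs is the extremal weight $(1,1,2)$, so there is at most one linear condition. The joint kernel has dimension at least $2$ in each case.
\end{proof}

\subsection{Diagonal pairs}

\begin{lemma}\label{l:diag}
In every row of Tables~\ref{t:CII} and \ref{t:BDI} we have $c(\alpha,\beta;\gamma)\ge2$.
\end{lemma}
\begin{proof}
We apply \eqref{e:PRV} to the weight space named in the table. When this space is $V(\gamma)_0$, the weight $\alpha=\beta$ is self-dual and we use $c(\alpha,\beta;\gamma)=c(\gamma,\beta;\beta)$. If the space has weight $\xi$, the operators in \eqref{e:PRV} map it to the weights $\xi+(\beta(\delta_j^\vee)+1)\delta_j$. In all rows where the space has dimension $2$, none of these weights occurs.

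In the three rows of Table~\ref{t:BDI} with $m=6$, the module $V(\alpha)$ is the trace-free part of $S^2\CC^4\otimes(\CC^4)^*$. Exactly one of the numbers $\beta(\delta_j^\vee)$ is zero, and the corresponding target weight has multiplicity one. The other targets have a coordinate at least $5/2$ and do not occur. So there is at most one condition on a space of dimension $3$.

In the last row $V(\gamma)$ is the trace-free part of the symmetric square of a half-spin module of $\so_8$. The weight $\beta$ is orthogonal to the simple roots $(1,-1,0,0)$ and $(0,0,1,-1)$ and to no other. No $2\delta_j$ is a weight of $V(\gamma)$. The joint kernel is therefore the subspace of $V(\gamma)_0$ fixed by the reflections in these two roots. The Weyl group permutes the four pairs $\pm\nu$ of half-spin weights, and acts on $V(\gamma)_0$ through the standard representation of this $S_4$. Both reflections give the same transposition, whose fixed space has dimension $2$.
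\end{proof}

\subsection{The case $\fsp_8$}

\begin{lemma}\label{l:sp8}
For $(\fsp_8,\fsp_4\oplus\fsp_4)$ the weight $(4,2,2,2)$ is not multiplicity free.
\end{lemma}
\begin{proof}
The roots $\delta_1,\delta_3$ are imaginary and $\delta_2,\delta_4$ are complex. We have $\lambda|_\ft=(\lambda_1-\lambda_2,\lambda_3-\lambda_4)=(2,0)$. The Levi subalgebra $\gl_4$ with simple roots $\delta_1,\delta_2,\delta_3$ meets $\fk$ in a diagonal copy $\fs$ of $\fsp_4$. Both $\fm^+$ and $Z_2$ lie in the span of the positive root vectors of $\fs$, and $Z_4$ has $\ft$-weight $(0,2)$.

By the second row of Table~\ref{t:CII}, the $\fs$-highest vectors of weight $(2,0)$ in $W(2,1)\boxtimes W(2,1)$ form a space of dimension at least $2$. They are annihilated by $\fm^+$ and $q_2(Z_2)=Z_2$. They are also annihilated by $q_4(Z_4)=Z_4^3$, since the weight $(2,6)$ does not occur. Now apply Theorem~\ref{t:K}.
\end{proof}

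\section{Multiplicities in arbitrary rank}\label{s:high}

\subsection{Adding rows}
Fix $m$. A \emph{witness} for $\lambda$ is
\begin{itemize}
\item in type AI, a weight $\alpha\in\mathcal A_n$ with $[V(\alpha):F(\lambda'-n/2)]\ge2$;
\item in type AII, a weight $\alpha\in\mathcal A_n$ with $[V(\alpha):F(\lambda'-n)]\ge2$;
\item in types CII and BDI, a pair $(\alpha,\beta)\in\mathcal A_p\times\mathcal A_q$ with $c(\alpha,\beta;\lambda^\dagger)\ge2$.
\end{itemize}
In type BDI, if $m$ is even and $\lambda^\dagger_{m/2}=0$, we also require $\alpha_{m/2}>0$. By Lemma~\ref{l:diag}, every row of Tables~\ref{t:CII} and \ref{t:BDI} exhibits a witness.

\begin{lemma}\label{l:wit}
A weight with a witness is not multiplicity free. In types AII and CII the converse holds for every $m\ge\lambda_1$.
\end{lemma}
\begin{proof}
This is immediate from \eqref{e:AI}--\eqref{e:BDI}, except in type BDI with $\bar\lambda\ne\lambda$. There it suffices to find a multiplicity in one of $V(\lambda)$ and $V(\bar\lambda)$.

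If $m$ is even, then $\lambda^\dagger_{m/2}=0$. The distinct pairs $(\alpha,\beta)$ and $(\bar\alpha,\bar\beta)$ contribute equally to \eqref{e:BDI}, so $\widetilde V(\lambda)$ has a multiplicity at least $4$. The same bound holds if $m,p,q$ are odd, since then $\epsilon=2$. If $m$ is odd and $p,q$ are even, then $\fk$ has full rank, and $V(\lambda)$ and $V(\bar\lambda)$ have no common $\fk$-type by \eqref{e:coset}. So the multiplicity occurs in one of them.
\end{proof}

\begin{proposition}\label{p:rows}
Let $\lambda^\circ$ be a subsequence of $\lambda$, regarded as a highest weight for a smaller pair of the same type. In types CII and BDI assume $p^\circ\le p$ and $q^\circ\le q$, and in type BDI assume that $N^\circ$ is even. If $\lambda^\circ$ has a witness, for the value of $m$ used for $\lambda$, then $\lambda$ is not multiplicity free.
\end{proposition}
\begin{proof}
Let $\lambda^\bullet$ consist of the omitted coordinates. We regard it as a highest weight for the parameter $n-n^\circ$, respectively $(p-p^\circ,q-q^\circ)$. The reciprocity laws remain valid for these parameters, however small. Their left sides are not all zero. Hence the dual weight of $\lambda^\bullet$ occurs for some $\alpha^\bullet\in\mathcal A_{n-n^\circ}$, respectively $(\alpha^\bullet,\beta^\bullet)\in\mathcal A_{p-p^\circ}\times\mathcal A_{q-q^\circ}$.

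Each of the dual weights $\lambda'-n/2$, $\lambda'-n$ and $\lambda^\dagger$ is the sum of the corresponding weights for $\lambda^\circ$ and $\lambda^\bullet$. Also $\mathcal A_r+\mathcal A_s\subseteq\mathcal A_{r+s}$. By Lemma~\ref{l:add} for the dual pair, adding $\alpha^\bullet$, respectively $(\alpha^\bullet,\beta^\bullet)$, to the witness of $\lambda^\circ$ gives a multiplicity at least $2$.

It remains to check the sign condition in type BDI. If $\lambda^\dagger_{m/2}=0$, the last coordinates of both summands of $\lambda^\dagger$ vanish. Then $\alpha^\circ_{m/2}>0$, and after replacing $\alpha^\bullet$ and $\beta^\bullet$ by their bars if necessary, $\alpha^\bullet_{m/2}\ge0$. Thus $\lambda$ has a witness.
\end{proof}

\subsection{Upper bounds}\label{s:bounds}
The injectivity in Kostant's theorem has the following parabolic form. Let $H\subseteq G$ be a closed subgroup and $Q$ a parabolic subgroup with $\operatorname{Lie}H+\fq=\fg$. Let $\fu$ be the nilradical of $\fq$. An irreducible $G$-module $V$ equals $U(\operatorname{Lie}H)V^\fu$. So for every $H$-module $W$ restriction gives an injection
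\begin{equation}\label{e:inj}
\Hom_H(V,W)\hookrightarrow\Hom_{H\cap Q}(V^\fu,W).
\end{equation}

\begin{lemma}\label{l:near}
In type AI the weights $k\omega_i+\omega_j$ are multiplicity free.
\end{lemma}
\begin{proof}
Apply \eqref{e:inj} to $\mathrm{SO}_n\subseteq\mathrm{SL}_n$ and the stabilizer of a non-degenerate subspace $\CC^i$. With $H=\mathrm S(\mathrm O_i\times\mathrm O_{n-i})$ we get
\[[V(\lambda):W]\le\dim\Hom_H(W,V(\lambda)^\fu).\]
Up to a character, $V(\lambda)^\fu$ is an exterior power of $\CC^i$ or of $\CC^{n-i}$.

Now apply \eqref{e:inj} to $H\subseteq\mathrm{SO}_n$ and the complexified minimal parabolic subgroup of $\mathrm{SO}(i,n-i)$. Their intersection is $M=\{\pm1\}^t\times\mathrm{SO}_{n-2t}$, where $t=\min(i,n-i)$. The invariants of the nilradical in $W$ form an irreducible $M$-module. So it suffices to show that $V(\lambda)^\fu$ is multiplicity free under $M$. As $M$-modules, the two spaces $\CC^i$ and $\CC^{n-i}$ are $\CC^t$ and $\CC^t\oplus\CC^{n-2t}$ in some order. In a fixed exterior power of either, each eigenspace of $\{\pm1\}^t$ is a single exterior power of $\CC^{n-2t}$. This is multiplicity free under $\mathrm{SO}_{n-2t}$.
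\end{proof}

In types CII and BDI write the natural module as $E_1\oplus E_2$ with $a=\dim E_1\le\dim E_2$. Let $\fs(E)$ denote the isometry algebra of $E$, so that $\fk=\fs(E_1)\oplus\fs(E_2)$.

\begin{lemma}\label{l:lag}
The weights $\omega_i+k\omega_n$ in type CII, and $\omega_i+k\sigma$ in type BDI with $N$ even, are multiplicity free if $i\in\{1,n-1\}$ or $a=3$.
\end{lemma}
\begin{proof}
Let $L$ be a maximal isotropic subspace with $L\cap E_1=0$. Then $L_0=L\cap E_2$ has dimension $n-a$, and $L/L_0$ is the graph of an anti-isometry $E_1\to(L_0^\perp\cap E_2)/L_0$. By Witt's theorem the $K$-orbit of $L$ is open. So \eqref{e:inj} applies to the stabilizer of $L$, and $V(\lambda)^\fu$ is $\bigwedge^iL$ up to a character.

The algebra $\fk\cap\fq$ contains $\gl(L_0)$, a diagonal copy of $\fs(E_1)$, and the nilradical $\fu_0$ of the stabilizer of $L_0$ in $\fs(E_2)$. The module $\bigwedge^iL$ has a filtration with quotients $\bigwedge^rE_1\otimes\bigwedge^{i-r}L_0$, on which $\fu_0$ acts trivially. A homomorphism from such a quotient to an irreducible $\fk$-module $W$ takes values in $W^{\fu_0}$. This is an irreducible module $W_1\boxtimes W_2\boxtimes F$ of $\fs(E_1)\oplus\fs(E_1)\oplus\gl(L_0)$.

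Only one value of $r$ can contribute: it is determined by the centre of $\gl(L_0)$, and equals $i$ if $L_0=0$. Hence
\[[V(\lambda):W]\le\dim\Hom_{\fs(E_1)}(\textstyle\bigwedge^rE_1,W_1\otimes W_2).\]
Our hypothesis forces $r\in\{0,1,a-1,a\}$. So $\bigwedge^rE_1$ is trivial or isomorphic to $E_1$, and \eqref{e:wmf} applies.
\end{proof}

\begin{lemma}\label{l:hook}
The weights $k\omega_1+\omega_n$ in type CII and $k\omega_1+\sigma$ in type BDI are multiplicity free.
\end{lemma}
\begin{proof}
Let $\fq$ be the stabilizer of an isotropic line $\ell\subseteq E_1$, let $\fu$ be its nilradical, and put $E_1'=(\ell^\perp\cap E_1)/\ell$. Then $\fg/(\fk+\fq)\cong\ell^*\otimes E_2$. The module $V=V(\lambda)$ is a quotient of $U(\fg)\otimes_{U(\fq)}V^\fu$. By the Poincar\'e--Birkhoff--Witt theorem the latter has a $\fk$-filtration with quotients
\[U(\fk)\otimes_{U(\fk\cap\fq)}\bigl(S^r(\ell^*\otimes E_2)\otimes V^\fu\bigr),\qquad r\ge0.\]
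Thus $[V:W]$ is at most the multiplicity of $W^{\fk\cap\fu}$ in $S(\ell^*\otimes E_2)\otimes V^\fu$ under $\gl(\ell)\oplus\fs(E_1')\oplus\fs(E_2)$. The action of $\gl(\ell)$ determines $r$. It therefore suffices to show that each $S^rE_2\otimes V^\fu$ is multiplicity free.

In type CII, $V^\fu$ is the last fundamental module of $\fsp_{2n-2}$. By \eqref{e:CII} with $m=1$, it is the sum of the modules $W(\omega_s)\boxtimes W(\omega_t)$ with $p-1-s=q-t$, where $\omega_0=0$. These have distinct first factors. By \eqref{e:PRV}, the multiplicities in $W(\omega_t)\otimes S^rE_2$ are bounded by those of $W(\omega_t)$ under $\gl_1\oplus\fsp_{2q-2}$. The latter are at most one, because by \eqref{e:CII} the restriction to $\fsp_2\oplus\fsp_{2q-2}$ is multiplicity free and involves only the $\fsp_2$-modules $\CC$ and $\CC^2$.

In type BDI, $V^\fu$ is a spin or half-spin module of $\so_{N-2}$. It is a sum of one or two non-isomorphic products $S'\boxtimes S''$ of spin or half-spin modules. Decomposing $S^rE_2$ into harmonics gives
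\[S^rE_2\otimes S''=\bigoplus_{d=0}^rW(d+\tfrac12,\tfrac12,\dots,\pm\tfrac12).\]
For odd $q$ the sign is $+$. For even $q$ it is $(-1)^{r-d}$ times the sign of $S''$. No module is repeated.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

\subsection{The case AI}\label{s:AI}
\begin{proof}[Proof of Theorem~\ref{B}]
The weights in (i) are multiplicity free by Lemmas~\ref{l:near} and \ref{l:add}. Conversely, let the partition $\lambda$ be multiplicity free and take $m=\lambda_1$.

Suppose $\lambda$ has a subsequence $(x,y,z)$ with $x-y\ge2$ and $y-z\ge2$. By Lemmas~\ref{l:AI} and \ref{l:add} this subsequence is not multiplicity free for $\so_3$. By \eqref{e:coset} only one summand of $\widetilde V(\mu^\dagger)$ contributes to \eqref{e:AI}, so there is a witness. This contradicts Proposition~\ref{p:rows}.

Hence every coordinate of $\lambda$ is within $1$ of the first or of the last. So either $\lambda$ is as in (i), or it has four distinct values with gaps $1,k,1$. If $k\ge2$, Lemma~\ref{l:AI} gives a multiplicity for these four values at $\mu=(k+1,k-1)$. The last coordinate of $\mu^\dagger$ is zero, so $\widetilde V(\mu^\dagger)$ is irreducible and $\mu^\dagger$ is a witness. Therefore $k=1$, and Proposition~\ref{p:three} completes the proof.
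\end{proof}

\subsection{The case AII}\label{s:AII}
\begin{proof}[Proof of Theorem~\ref{C}]
The listed weights are covered by Theorem~\ref{t:sph}. Any other weight has a subsequence of length six whose block sizes are, in some order,
\[(2,2,2),\quad(2,2,1,1),\quad(2,1,1,1,1)\quad\text{or}\quad(1,1,1,1,1,1).\]
By Lemma~\ref{l:wit} and Proposition~\ref{p:rows} it suffices to show that these subsequences are not multiplicity free.

Lemma~\ref{l:add} allows us to reduce all gaps to $1$ and to merge adjacent blocks. Merging adjacent blocks of size one as long as possible leaves the block sequence $(2,2,2)$, $(1,2,2,1)$, $(1,2,1,2)$ or $(2,1,2,1)$. The first three are the weights of Lemma~\ref{l:AII}, and the fourth is dual to the third.
\end{proof}

\subsection{The case CII}\label{s:CII}
\begin{proof}[Proof of Theorem~\ref{D}]
Theorem~\ref{t:sph} covers (i) and the weights listed for $p=1$. Lemmas~\ref{l:lag} and \ref{l:hook} cover (ii). For $\lambda=\omega_i$ the module $V(\lambda^\dagger)$ is an irreducible $\fsp_2$-module. For $2\omega_{n-1}$ and $3\omega_{n-1}$ it is $V(1,1)$ and $V(1,1,1)$, of dimensions $5$ and $14$. All these have weights of multiplicity one, so (iii) follows from \eqref{e:CII} and \eqref{e:wmf}.

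Conversely let $\lambda$ be multiplicity free. By Lemmas~\ref{l:add} and \ref{l:wit} and Proposition~\ref{p:rows}, no subsequence of $\lambda$ is $\succeq$ a weight of Table~\ref{t:CII} or Lemma~\ref{l:sp8} with $p^\circ\le p$ and $q^\circ\le q$. The weight $(3,2,1)$ shows that $\lambda$ has at most two distinct non-zero values. This settles $p=1$, so let $p\ge2$.

Suppose there are two non-zero values $x>y$. If $\lambda_n=0$, the weights $(2,2,1,0)$ and $(2,1,1,0)$ show that $x$ and $y$ occur once each, so $\lambda=k\omega_1+l\omega_2$. If $\lambda_n>0$, the weight $(2,2,1,1)$ shows that one of them occurs only once. If this is $y$, then $(3,3,3,1)$ forces $x-y=1$. If it is $x$, then $(4,2,2,2)$ forces $x-y=1$ or $y=1$. These are the weights in (ii).

It remains to consider $k\omega_i$ with $p\ge3$, $k\ge2$ and $4\le i<n$. The weight $(2,2,2,2,0,0)$ forces $i=n-1$, and then $(4,4,4,4,4,0)$ forces $k\le3$.
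\end{proof}

\subsection{The case BDI}\label{s:BDI}
\begin{proof}[Proof of Theorem~\ref{E}]
For $\lambda=\omega_i+\sigma$ we have $m=3$, so the right side of \eqref{e:BDI} is at most $\epsilon$. By \eqref{e:odd} this weight is multiplicity free, and hence so is $\omega_i$. The other weights in (i) and (ii) are covered by Theorem~\ref{t:sph} and Lemmas~\ref{l:lag} and \ref{l:hook}. All weights with $\lambda_1\le3/2$ belong to (i). Proposition~\ref{p:two} decides the weights with $\lambda_1=2$ not yet covered, and gives (iii)--(v). Proposition~\ref{p:cube} decides the weights $3\omega_i$, and gives (vi).

It remains to show that a multiplicity-free weight with $\lambda_1\ge5/2$ belongs to (i) or (ii), or equals some $3\omega_i$. We use Table~\ref{t:BDI} and Proposition~\ref{p:rows}. Each subsequence used below contains the first coordinate, so $m$ is unchanged. First, the row $(3,1,1)$ and Lemma~\ref{l:add} give
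\begin{equation}\label{e:no}
\lambda\not\succeq2\omega_1+\omega_n.
\end{equation}

\emph{Suppose $\lambda$ has half-integer coordinates.} Then $\lambda-\sigma$ is a sum of at least two columns $\omega_i$. For any two of them, of lengths $i\le j$, the weight $\sigma+\omega_i+\omega_j$ is multiplicity free. The first two rows of the table show that $i=j=1$ or $j=n$. If $i<j=n$, then $N$ is even by Proposition~\ref{p:two}(2), since $N-1>e$. The third row then shows that $i\in\{1,n-1\}$ or $p=3$. By \eqref{e:no}, either all columns have length $1$ or at most one has length less than $n$. So $\lambda$ belongs to (i) or (ii).

\emph{Suppose $\lambda$ has integer coordinates and $\lambda_n\ge1$.} The previous case applies to $\lambda-\sigma$. The possibility $\lambda-\sigma=k\omega_1+\sigma$ contradicts \eqref{e:no}. So $\lambda-\sigma$ is a multiple of $\sigma$ or belongs to (ii), and the same holds for $\lambda$.

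\emph{Suppose $\lambda_n=0$.} Then $\lambda$ has at least three columns, all shorter than $n$. A sum of three such columns, not all equal, has a subsequence $(3,1,0)$ or $(3,2,0)$. Hence $\lambda=k\omega_i$. The row $(4,4,0)$ shows that $i=1$ or $k=3$.
\end{proof}

\appendix
\section{Exact calculations in $\fsl_2$ and $\fsl_4$}\label{a:exact}

For the weights treated here, each irreducible summand on the right of \eqref{e:AI} and each term of \eqref{e:BDI} contributes at most one. We determine when two of them contribute at once. We identify weights of $\so_6$ with weights of $\fsl_4$ by
\[w(\alpha)=\tfrac12(\alpha_1+\alpha_2+\alpha_3,\ \alpha_1-\alpha_2-\alpha_3,\ -\alpha_1+\alpha_2-\alpha_3,\ -\alpha_1-\alpha_2+\alpha_3).\]

\begin{proposition}\label{p:three}
In type AI let $0<i<j<r<n$. Then $\omega_i+\omega_j+\omega_r$ fails to be multiplicity free if and only if $n$ is even and $i,\ j-i,\ r-j,\ n-r$ are all less than $n/2$.
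\end{proposition}
\begin{proof}
Take $m=3$ and $\gamma=(r,j,i)-n/2$. The pair $(\so_6,\gl_3)$ is $(\fsl_4,\gl_3)$. So $F(\gamma)$ occurs at most once in $V(\alpha)$, and it occurs exactly when
\[w_t(\alpha)\ge w_{t+1}(\gamma)\ge w_{t+1}(\alpha),\qquad t=1,2,3,\]
with integer differences. A multiplicity arises if and only if this holds for both $\alpha$ and $\bar\alpha$, for some $\alpha\in\mathcal A_n$ with $z=\alpha_3>0$. By \eqref{e:coset}, $n$ must be even.

Write $2w(\gamma)=(*,x_1,x_0,-x_2)$; the integers $x_0,x_1,x_2$ have the same parity. The inequalities for both signs of $z$ become
\[|x_0|+z\le\alpha_1-\alpha_2\le\min(x_1,x_2)-z,\qquad\alpha_1+\alpha_2\ge\max(x_1,x_2)+z.\]
Since $z\ge1$ and $2\alpha_1\le n$, they imply
\[\min(x_1,x_2)-|x_0|\ge2,\qquad\max(x_1,x_2)+|x_0|\le n-2.\]
Conversely, if these two inequalities hold, then $z=1$, $\alpha_1-\alpha_2=|x_0|+1$, $\alpha_1+\alpha_2=\max(x_1,x_2)+1$ is a solution in $\mathcal A_n$ with integer differences. The four numbers $(x_1\pm x_0)/2$ and $(x_2\pm x_0)/2$ are $n/2-i$, $r-j$, $j-i$ and $r-n/2$. The condition says that they all lie in $[1,n/2-1]$, which is the assertion.
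\end{proof}

\begin{proposition}\label{p:two}
In type BDI let $\lambda=\omega_i+\omega_j$ with $1\le i\le j\le n$.
\begin{enumerate}
\item If $i=j<N/2$, then $\lambda$ is multiplicity free if and only if $N$ is odd or $2i\le q$.
\item If $i<j<N/2$, then $\lambda$ is multiplicity free if and only if $2j\le e$, or $p,q$ are odd and $2(i+j)<N$.
\item Let $j=N/2$. If $p,q$ are odd, then $\lambda$ is multiplicity free. If $p,q$ are even and $2\le i\le n-2$, then it is not.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $m=4$ and $\so_4=\fsl_2\oplus\fsl_2$. We record $\alpha$ by $(u,v)=(\alpha_1+\alpha_2,\alpha_1-\alpha_2)$, and likewise $\beta$ by $(u',v')$. Then $\alpha\in\mathcal A_p$ means that $u,v\in\ZZ_{\ge0}$, $u+v\le p$ and $u+v\equiv p\pmod2$. The bar exchanges $u$ and $v$. The weight $\lambda^\dagger$ becomes $(x,y)=(N-i-j,\,j-i)$.

Write $u\sim_xu'$ if $|u-u'|\le x\le u+u'$ and $u+u'\equiv x\pmod2$. By the Clebsch--Gordan rule, $(\alpha,\beta)$ contributes $1$ to \eqref{e:BDI} if $u\sim_xu'$ and $v\sim_yv'$, and $0$ otherwise. First let $j<N/2$, so that $x>y$ and $\widetilde V(\lambda)=V(\lambda)$.

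\emph{Two contributing pairs that differ only in $\alpha$.} We may assume $u>v$. Then $u\equiv v\pmod2$, so $p$ is even and $u\ge v+2$. Also $y\ge1$, and
\[q\ge u'+v'\ge(x-v)+(u-y)\ge N-2j+2.\]
So it is necessary that $p$ be even, $i<j$ and $2j>p$. If this holds, take
\[v=\max(0,p/2-i),\quad u=v+2,\quad u'=|x-v-1|+1,\quad v'=|y-v-1|+1.\]
All four Clebsch--Gordan conditions hold, and $u+v\le p$. Moreover
\[u'+v'=2+\max(|x+y-2v-2|,\,x-y)\]
is at most $q$ and has the parity of $q$. So the condition is also sufficient. The same argument, with $p$ and $q$ exchanged, treats pairs that differ only in $\beta$.

\emph{Two contributing pairs that differ in both $\alpha$ and $\beta$.} Each of $(u,u')$ and $(v,v')$ then satisfies both $\sim_x$ and $\sim_y$. So $N$ is even and $u,v\ge d$, where $d=(x-y)/2=N/2-j$. Since $u\ne v$ we get $p>2d$. Also $N\ge u+u'+v+v'\ge2x$. Thus it is necessary that
\begin{equation}\label{e:both}
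N\text{ is even},\qquad2j>q,\qquad2(i+j)\ge N.
\end{equation}
Assume \eqref{e:both}. If $i=j$, take $u=u'=d$, and take $v=v'$ equal to $d+1$ or $d+2$ according as $p$ is odd or even. If $i<j$ and $p$ is even, the previous case already gives a multiplicity. If $i<j$ and $p$ is odd, write the odd number $\min(p-2d,2y-1)$ as $s+t$ with $0\le s,t\le y$, and take
\[(u,u')=(d+s,\,d+y-s),\qquad(v,v')=(d+t,\,d+y-t).\]
Then $u+v\le p$ and $u'+v'=\max(2x-p,2d+1)\le q$, and both sums are odd. So \eqref{e:both} always gives a multiplicity. For $i=j$ its last inequality follows from $2j>q$. This proves (1) and (2).

Now let $j=N/2$, so that $x=y=n-i$. If $p,q$ are odd, then by \eqref{e:coset} at most two pairs contribute, and \eqref{e:odd} shows that $\lambda$ is multiplicity free. If $p,q$ are even and $2\le x\le n-2$, choose $1\le v<p/2$ and $1\le v'<q/2$ with $v+v'=x$. Put $u=v+2$ and $u'=v'+2$. All four pairs contribute, so one of $V(\lambda)$ and $V(\bar\lambda)$ has a multiplicity at least $2$.
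\end{proof}

\begin{proposition}\label{p:cube}
In type BDI let $1\le i<n$. Then $3\omega_i$ is multiplicity free if and only if $2i\le e$.
\end{proposition}
\begin{proof}
Here $m=6$ and $\lambda^\dagger=(t,t,t)$ with $t=N/2-i\ge1$, so $V(\lambda^\dagger)=S^{2t}\CC^4$. Note that $\beta^*=\bar\beta$. By Pieri's rule $c(\alpha,\beta;\lambda^\dagger)\le1$, with equality exactly when $b=w(\bar\beta)-t/2$ satisfies
\begin{equation}\label{e:pieri}
w_1(\alpha)\ge b_1\ge w_2(\alpha)\ge b_2\ge w_3(\alpha)\ge b_3\ge w_4(\alpha)\ge b_4
\end{equation}
with integer differences. In that case $\beta_1-t=b_1+b_2\ge w_2(\alpha)+w_3(\alpha)=-\alpha_3$.

So if two contributing pairs differ in $\alpha$, then $q/2\ge\beta_1>t$, that is, $2i>p$. By symmetry, if they differ in $\beta$, then $2i>q$. For odd $p$ they cannot differ in $\alpha$ alone, by \eqref{e:coset}. Hence a multiplicity forces $2i>e$.

Conversely let $2i>e$. If $e$ is odd, then $p,q$ are odd and $2\omega_i$ is not multiplicity free by Proposition~\ref{p:two}. If $e$ is even, take $\alpha=(2,1,1)\in\mathcal A_e$ and $\beta=(t+1,t,t-1)\in\mathcal A_{N-e}$. Then
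\[w(\alpha)=(2,0,-1,-1),\quad w(\bar\alpha)=(1,1,0,-2),\quad b=(1,0,-1,-2t),\]
and \eqref{e:pieri} holds for both $\alpha$ and $\bar\alpha$.
\end{proof}

\section{Tables}\label{a:tables}
\renewcommand{\arraystretch}{1.3}

\begin{table}[h!]
\centering
$\begin{array}{|l|l|l|c|}\hline
\lambda&\mu&\lambda|_\ft&\dim W(\mu)_{\lambda|_\ft}\\\hline
(2,2,1,1,0,0)&(1,1,0)&(0,0,0)&2\\
(3,2,2,1,1,0)&(2,1,0)&(1,1,1)&2\\
(3,2,2,1,0,0)&(2,1,1)&(1,1,0)&3\\\hline
\end{array}$
\medskip
\caption{Weight spaces for $(\fsl_6,\fsp_6)$.}\label{t:AII}
\end{table}

\begin{table}[h!]
\centering\small
$\begin{array}{|c|l|l|l|l|l|c|}\hline
(p,q)&\lambda&\gamma=\lambda^\dagger&\alpha&\beta&\text{space}&\dim\\\hline
(1,2)&(3,2,1)&(2,1,0)&(1,1,0)&(2,1,0)&V(\alpha)_0&2\\
(2,2)&(2,2,1,1)&(2,0)&(2,1)&\alpha&V(\gamma)_0&2\\
(2,2)&(2,2,1,0)&(2,1)&(2,0)&(2,1)&V(\alpha)_0&2\\
(2,2)&(2,1,1,0)&(3,1)&(2,1)&\alpha&V(\alpha)_{(1,0)}&2\\
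(2,2)&(3,3,3,1)&(1,1,0)&(2,1,0)&\alpha&V(\gamma)_0&2\\
(3,3)&(2,2,2,2,0,0)&(2,2)&(3,1)&\alpha&V(\gamma)_0&2\\
(3,3)&(4,4,4,4,4,0)&(1,1,1,1)&(3,2,1,0)&\alpha&V(\gamma)_0&2\\\hline
\end{array}$
\medskip
\caption{Witnesses in type CII. The dual algebra is $\fsp_{2m}$, $m=\lambda_1$.}\label{t:CII}
\end{table}

\begin{table}[h!]
\centering\small
$\begin{array}{|c|l|l|l|l|l|c|}\hline
(p,q)&\lambda&\gamma=\lambda^\dagger&\alpha&\beta&\text{space}&\dim\\\hline
(3,3)&\frac12(5,3,1)&(2,1)&\frac12(3,1)&\alpha&V(\alpha)_\sigma&2\\
(3,3)&\frac12(5,5,1)&(1,1)&\frac12(3,1)&\alpha&V(\gamma)_0&2\\
(4,4)&\frac12(5,5,3,3)&(2,0)&(2,1)&\alpha&V(\gamma)_0&2\\
(3,3)&(3,1,0)&(2,2,1)&\frac12(3,3,1)&\alpha&V(\alpha)_\sigma&3\\
(3,3)&(3,2,0)&(2,1,1)&\frac12(3,3,1)&\frac12(3,1,1)&V(\alpha)_\sigma&3\\
(3,3)&(3,1,1)&(2,2,0)&\frac12(3,3,1)&\frac12(3,3,-1)&V(\alpha)_\sigma&3\\
(3,3)&(4,4,0)&(1,1,1,1)&\frac12(3,3,1,1)&\alpha&V(\gamma)_0&3\\\hline
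\end{array}$
\medskip
\caption{Witnesses in type BDI. The dual algebra is $\so_m$, $m=2\lambda_1$, and $\sigma$ is its weight $(\frac12,\dots,\frac12)$.}\label{t:BDI}
\end{table}

\clearpage
\end{document}
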